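\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\tilde\tau}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Index}{\operatorname{Index}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\begin{center}\bf\large
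AN INDEX FORMULA FOR KMS STATES WITHOUT THE MODULAR CONDITION
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.3in

\centerline{\bf Abstract}
Carey, Phillips and Rennie computed the spectral flow of a modular unitary over
the Cuntz algebra by a twisted residue cocycle. We remove the modular condition.
For any KMS state, periodic or not, we attach to every unitary an index built
from kernels of Toeplitz operators. It is the spectral flow when the unitary is
modular. We prove that, whenever the residue is finite, the index is the infimum
of the residue over all changes of metric, and equals the residue precisely for
modular unitaries. Over the polynomial Cuntz algebra a Birkhoff factorisation
shows that the infimum is attained. We also compute the modular $K_1$ of this
algebra and the exact range of the index.

\tableofcontents
\setlength{\parskip}{.2cm}

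\section{Introduction}

This paper concerns the index theory for algebras without trace introduced by
Carey, Phillips and Rennie in \cite{CPR}. They work with the Cuntz algebra $O_n$,
its gauge action $\s$ and its KMS state $\psi$. The generator $\D$ of $\s$ and a
weight $\tau_\Delta$ form a modular spectral triple over the polynomial
subalgebra $O_{nc}$. Their main theorem, \cite[Theorem 5.5]{CPR}, is the formula
\begin{equation}\label{cpr}
sf(\D,u\D u^*)=\frac12\lim_{s\to1^+}(s-1)\tau_\Delta\big(u[\D,u^*](1+\D^2)^{-s/2}\big)
=\psi(u[\D,u^*]).
\end{equation}
The right side, which we call the residue of $u$, is a value of a twisted cyclic
cocycle and makes sense for every unitary over $O_{nc}$. The left side requires
$u$ to be modular, which means that $u\D u^*$ commutes with $\D$. The theorem also
assumes that certain eta and kernel corrections vanish. In
\cite[Theorem 5.6]{CPR} the formula is evaluated on one family of modular
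unitaries, and the values are found to lie in $(n-1)\Z[1/n]$.

Carey, Neshveyev, Nest and Rennie \cite{CNNR} extended the theory to KMS weights
for general circle actions and to modular partial isometries. They incorporated
the correction terms into the cocycle and related the pairing to equivariant
$KK$-theory. Further examples appear in \cite{CPPR}, and Kaad \cite{K} proved a
Chern character formula for a wider class of modular spectral triples. All of
these index formulae assume a modular condition. Our aim is to find what replaces
\eqref{cpr} for an arbitrary unitary and an arbitrary KMS state, including states
of type III$_1$.

In Section 3 we define an index $\Ind(u)$ for every unitary in the von Neumann
algebra of the state. It is a weighted sum of dimensions of kernels and cokernels
of Toeplitz operators, and it is the spectral flow when $u$ is modular. We show
that $\Ind(u)$ is at most the residue of $u$ and that, when the residue is finite,
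equality holds {\bf if and only if} $u$ is modular. The index, unlike the residue,
does not change when the inner product of the Hilbert space is altered by an
invertible element of the algebra.

{\bf Our main result (Theorem \ref{main}) is that the index is exactly the infimum
of the residue over these changes of metric.} Its only hypothesis is that the
residue is finite. This holds whenever $[\D,u]$ is bounded, and an example shows
that it cannot be dropped. For a circle action the formula reads
\begin{equation}\label{intro}
\Ind(u)=\inf\{\Res(v):\ v=g_-ug_+\mbox{ unitary}\},
\end{equation}
where $\Res$ denotes the residue and $g_-$, $g_+$ run over the invertible
co-analytic and analytic elements. For modular $u$ the infimum is attained at
$v=u$, and we recover \eqref{cpr}.

For the algebra $O_{nc}$ of \cite{CPR} we obtain more. {\bf Every unitary over
$O_{nc}$ factorises as $g_-wg_+$ with $w$ modular, and the class of $w$ in modular
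$K_1$ is uniquely determined.} So the infimum in \eqref{intro} is a minimum, and
modular $K_1$ classifies arbitrary unitaries up to stabilisation and analytic
equivalence. We compute this semigroup, and show that the index takes exactly the
non-negative values in $(n-1)\Z[1/n]$ (Theorems \ref{birkhoff}, \ref{kone} and
\ref{cuntz}).

Several ideas are borrowed. The model for \eqref{intro} is the relation found by
Atiyah and Bott \cite{AB} between the Yang--Mills functional on a complex gauge
orbit and the Harder--Narasimhan type. Our test metrics imitate the Fubini--Study
metrics obtained from holomorphic sections, as used for instance in \cite{Do}. The
factorisation follows the leading coefficient proof of Birkhoff's classical
theorem, for which see \cite[Chapter 8]{PS}. The corresponding projective line over
a strongly graded ring is studied $K$-theoretically in \cite{HM}.

Section 2 fixes the setting and Section 3 compares the index with the residue.
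Modular $K_1$ is computed in Section 4. The main theorem is proved in Section 5,
and the final Section gives examples which mark the limits of the results.

\section{Some background}

\subsection{The modular spectral triple of a KMS state}
Let $\psi$ be a faithful normal positive functional on a von Neumann algebra $M$.
Fix $\beta>0$ and put $\s_t=\s^\psi_{-t/\beta}$, where $\s^\psi$ is the modular
group. Every KMS$_\beta$ state of a flow on a $C^*$-algebra gives such data in its
GNS representation. We do not normalise $\psi$, so that matrices over $M$ are
covered by using $\psi\otimes\Tr$. We write $M_0$ for the fixed point algebra of $\s$.

Let $G=\R$. If $\s$ is $2\pi$-periodic we may instead take $G=\Z$. Integrals over
$G$ use Lebesgue measure or counting measure. Let $\cn=M\rtimes_\s\widehat G$, acting
on a Hilbert space $\HH$. We use the following facts from \cite{H} and
\cite[Chapters X, XII]{T}.

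(1) The algebra $\cn$ is generated by $M$ and unitaries $e^{it\D}$ implementing
$\s_t$, where $\D$ has spectrum $G$. The dual action $\theta$ of $G$ satisfies
$\theta_k(\D)=\D-k$ and has fixed point algebra $M$. The map $T=\int_G\theta_k\,dk$
is an operator valued weight from $\cn$ to $M$.

(2) With $\Delta=e^{-\beta\D}$, the weight $\tau_\Delta:=\psi\circ T$ equals
$\tr(\Delta\,\cdot)$ for a faithful normal semifinite trace $\tr$, and
$\tr\circ\theta_k=e^{\beta k}\tr$.

(3) The map $\phi\mapsto\phi\circ T$ is a bijection from the faithful normal
semifinite weights on $M$ to the $\theta$-invariant such weights on $\cn$. It
preserves Connes cocycles.

Since $T$ is an $M$-bimodule map and $T(f(\D))=\int_Gf$, we have
\begin{equation}\label{split}
\tau_\Delta(f(\D)y)=\tau_\Delta(yf(\D))=\psi(y)\int_Gf(k)\,dk
\end{equation}
for $y\in M$ and bounded integrable $f$. For $k\in G$ put
$$E_k=\chi_{(-\infty,k)}(\D),\qquad P_k=1-E_k,\qquad \nu(k)=\tr(E_k)=\nu(0)e^{\beta k}.$$
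These traces are {\bf finite} by \eqref{split}. We write $E=E_0$ and $P=P_0$, and
when $G=\Z$ we put $\Phi_k=E_{k+1}-E_k$.

For the Cuntz algebra, $M$ is the weak closure of $O_n$ in the GNS representation
of $\psi$, $G=\Z$ and $\beta=\log n$. The GNS space carries a normal representation
of $\cn$ which is faithful on $\Phi_0\cn\Phi_0=M_0\Phi_0$. The projection $\Phi_0$
has central support $1$, because
$\Phi_k=\sum_{|\mu|=k}S_\mu\Phi_0S_\mu^*$ and $\Phi_{-k}=S_1^{*k}\Phi_0S_1^k$ for
$k\geq0$. So the representation is faithful, and $\cn,\D,\tr,\tau_\Delta$ are the
objects with these names in \cite[Section 3]{CPR}. In this case
$\tr(y\Phi_k)=n^k\psi(y)$ for $y\in M$.

\subsection{Dimensions}
We write $\ran(x)$ for the projection onto the closure of the range of $x$, and
$\rk(x)=\tr(\ran(x))=\rk(x^*)$. For projections $p,q\in\cn$ with $\tr(p)<\infty$ we
have $\rk(qp)=\tr(p)-\tr(p\wedge q^\perp)$. Hence
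$\tr(p\wedge q^\perp)\geq\tr(p)-\tr(q)$, and if also $\tr(q)<\infty$ then
\begin{equation}\label{dim}
\tr(p\wedge q^\perp)-\tr(p^\perp\wedge q)=\tr(p)-\tr(q).
\end{equation}

Let $\G_-$ be the group of invertible $g\in M$ with $gE_k\HH=E_k\HH$ for all $k$.
Let $\G_+=\G_-^*$ be the corresponding group for the $P_k$. The second statement
below is a case of a factorisation theorem of Solel \cite{S}.

\begin{lemma}\label{flag}
Let $G=\Z$. Let $(Q_k)$ be an increasing family of projections in $\cn$ with
$\theta_1(Q_k)=Q_{k+1}$, $\sup Q_k=1$ and $Q_0\sim E$. Then $Q_k=vE_kv^*$ for a
unitary $v\in M$. Consequently every invertible $a\in M$ is a product $vg$ with $v$
unitary and $g\in\G_-$, and also such a product with $g\in\G_+$.
\end{lemma}

\begin{proof}
We have $Q_k\sim E_k$ for all $k$, so $\inf Q_k=0$. By cancellation of finite
projections there is a partial isometry $z$ from $\Phi_0$ to $Q_1-Q_0$. Take
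$v=\sum_k\theta_k(z)$. For the second statement use $Q_k=\ran(aE_k)$ and $g=v^*a$.
To obtain $g\in\G_+$, apply this to $(a^*)^{-1}$.
\end{proof}

\subsection{The residue}

\begin{defn}
A self-adjoint operator $\D'$ affiliated to $\cn$, with spectrum in $G$, is
{\bf admissible} if $\theta_k(\D')=\D'-k$ for $k\in G$ and
$\tr(\chi_{(-\infty,0)}(\D'))=\nu(0)$. We define $E'_k,P'_k,E',P'$ from $\D'$ as we
did for $\D$.
\end{defn}

The basic example is $\D'=u\D u^*$ for a unitary $u\in M$. We call $u$
{\bf modular} if $u\D u^*$ commutes with $\D$. Over $O_{nc}$ this agrees with the
definition in \cite{CPR}, by Lemma 4.9 there.

By (3), an admissible $\D'$ determines a faithful normal functional $\psi'$ with
$\psi'\circ T=\tr(e^{-\beta\D'}\cdot)$ and $\psi'(1)=\psi(1)$. Thus \eqref{split}
holds for $(\D',\psi')$. Below we use nothing more about $\D$ than this, so $\D$
itself may be replaced by any admissible operator.

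The unitaries $c_t=e^{it\D'}e^{-it\D}\in M$ form the Connes cocycle of $\psi'$ and
$\psi$ at time $-t/\beta$. Hence $\psi(c_t)=\int e^{itx}d\mu(x)$, where $\mu$ is the
spectral measure of $-\beta^{-1}\log\Delta_{\psi',\psi}$ in the GNS vector of
$\psi$. It is supported in $G$.

\begin{defn}
The {\bf residue} is $\Res(\D,\D')=\int x\,d\mu(x)$. We write $\Res(u)$ for
$\Res(\D,u\D u^*)$.
\end{defn}

We shall see that this integral exists in $[0,\infty]$. By its definition,
$\beta\Res(\D,\D')$ is Araki's relative entropy $S(\psi\|\psi')$, \cite{Ar}.
Suppose that $\D'-\D$ is bounded. Then it lies in $M$ and $\|c_t-1\|=O(t)$, so
$\psi(1)-{\rm Re}\,\psi(c_t)=O(t^2)$ and $\mu$ has finite second moment.
Differentiating $\psi(c_t)$ at $0$ and using \eqref{split} gives
$$\Res(\D,\D')=\psi(\D'-\D)
=\frac12\lim_{s\to1^+}(s-1)\tau_\Delta\big((\D'-\D)(1+\D^2)^{-s/2}\big).$$
In particular $\Res(u)$ is the right side of \eqref{cpr} when $[\D,u]$ is bounded.

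\section{The index of an arbitrary unitary}

Fix an admissible $\D'$ and put, for $k\in G$,
$$d(k)=\tr(E_k\wedge P'),\qquad \kappa(k)=\tr(E_kP'),\qquad
d_0(k)=\max\{0,\nu(k)-\nu(0)\}.$$
Then $d_0\leq d\leq\kappa\leq\nu$, and therefore $\kappa-d_0\leq\nu(0)$. If
$\D'=u\D u^*$, then $d(k)$ is the dimension of the kernel of the Toeplitz operator
$P_kuP:P\HH\to P_k\HH$. By \eqref{dim}, $d(k)-d_0(k)$ is the smaller of the
dimensions of its kernel and cokernel.

Let $\rho$ be the measure on $G$ with $\rho((k,\infty))=e^{-\beta k}$ for $k\in G$,
so that $\Delta=\int E_k\,d\rho(k)$. For the Cuntz algebra
$\rho(\{k\})=(n-1)n^{-k}$.

\begin{defn}
The {\bf index} is
$$\Ind(\D,\D')=\int_G\big(d(k)-d_0(k)\big)\,d\rho(k)\in[0,\infty].$$
We write $\Ind(u)$ for $\Ind(\D,u\D u^*)$.
\end{defn}

The function $d$, and hence $\Ind(u)$, depends only on the double coset
$\G_-u\G_+$. Indeed $E_k\HH\cap g_-ug_+P\HH=g_-(E_k\HH\cap uP\HH)$.

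One can also measure the kernel and cokernel of $PP':P'\HH\to P\HH$ directly with
the weight, as in \cite[Section 5]{CPR}:
$$\Index_{\tau_\Delta}(PP')=\tau_\Delta(E\wedge P')-\tau_\Delta(P\wedge E').$$
If $\D$ and $\D'$ commute, both are affiliated to the centraliser of
$\tau_\Delta$, on which $\tau_\Delta$ is a semifinite trace. For bounded $\D'-\D$
this number is then the spectral flow $sf(\D,\D')$ along the linear path,
\cite{B}. We keep that notation for all commuting pairs.

\begin{lemma}\label{resproj}
We have $\Res(\D,\D')=\tau_\Delta(EP'E)-\tau_\Delta(PE'P)$, and the last term is finite.
\end{lemma}

\begin{proof}
Let $f\geq0$ be bounded with compact support. The trace property and
\eqref{split} give
$$\tr(\Delta f(\D)e^{it\D'})=\tr(\Delta e^{it\D}f(\D)c_t)=\psi(c_t)\int_Gf(k)e^{itk}dk.$$
Both sides are Fourier transforms of finite measures. Hence for Borel sets $B$
$$\tr(\Delta f(\D)\chi_B(\D'))=\iint f(k)\chi_B(k+x)\,dk\,d\mu(x).$$
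By monotone convergence, $\tau_\Delta(EP'E)=\int x_+\,d\mu$ and
$\tau_\Delta(PE'P)=\int x_-\,d\mu$. The latter is at most $\tr(E')$, because
$\Delta P\leq P$.
\end{proof}

\begin{thm}\label{compare}
For every admissible $\D'$,
$$0\leq\Ind(\D,\D')\leq\Index_{\tau_\Delta}(PP')\leq\Res(\D,\D')
=\int_G(\kappa-d_0)\,d\rho.$$
If $\D$ and $\D'$ commute, the three quantities are equal. If the residue is
finite, then it equals $\Index_{\tau_\Delta}(PP')$ if and only if $P$ and $P'$
commute, and it equals $\Ind(\D,\D')$ if and only if $\D$ and $\D'$ commute.
\end{thm}

\begin{proof}
Let $x=ExE$ and $y=PyP$ be positive, with $\tr(x)=\tr(y)<\infty$. Since
$\Delta=\int E_k\,d\rho$ and $\rho((0,\infty))=1$, we have
\begin{equation}\label{layer}
\tau_\Delta(x)-\tau_\Delta(y)=\int_{k\leq0}\tr(E_kx)\,d\rho+\int_{k>0}\tr(P_ky)\,d\rho.
\end{equation}
This applies to $x=EP'E$ and $y=PE'P$, which both have trace $\nu(0)-\tr(EE')$.
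For $k>0$ we have $\tr(P_kE')=\kappa(k)-d_0(k)$, so Lemma \ref{resproj} gives the
integral formula for the residue.

By \eqref{dim}, formula \eqref{layer} also applies to $K=E\wedge P'$ and
$C=P\wedge E'$. For $k\leq0$ we have $E_k\wedge P'\leq K\leq P'$, and so
$d(k)\leq\tr(E_kK)\leq\kappa(k)$. For $k>0$ we have $P_k\wedge E'\leq C\leq E'$, and so
$$d(k)-d_0(k)=\tr(P_k\wedge E')\leq\tr(P_kC)\leq\kappa(k)-d_0(k).$$
Integration gives the inequalities. If $\D$ and $\D'$ commute, then $d=\kappa$.

Now let the residue be finite. If it equals $\Index_{\tau_\Delta}(PP')$, then
$(P'-K)E_k=0$ for $\rho$-almost every $k\leq0$. So $P'E=K$, which is self-adjoint,
and $P'$ commutes with $P$. The converse is Lemma \ref{resproj}. If the residue
equals $\Ind(\D,\D')$, then $E_kP'E_k=E_k\wedge P'$ for almost every $k$. So $P'$
commutes with almost every $E_k$, and by left continuity with every $E_k$.
Applying $\theta$, every $P'_j$ commutes with every $E_k$.
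\end{proof}

For circle actions the index is always an actual spectral flow.

\begin{prop}\label{graded}
Let $G=\Z$. For every unitary $u\in M$ there is a modular unitary $w\in M$ with
the same function $d$. In particular $\Ind(u)=sf(\D,w\D w^*)=\Res(w)$.
\end{prop}

\begin{proof}
For a projection $q$ of finite trace put $\gr q=\sum_k\ran(\Phi_k(q\wedge P_k))$.
This projection commutes with $\D$, and its $k$-th term is equivalent to
$q\wedge P_k-q\wedge P_{k+1}$. The projections $q\wedge P_k$ tend to $0$ as
$k\to\infty$, and to $q$ as $k\to-\infty$ because $\nu(k)\to0$. Hence $\gr q\sim q$ and
$$\tr(E_k\gr q)=\tr(q)-\tr(q\wedge P_k)=\rk(E_kq).$$
The projections $\gr(uE_ju^*)$ increase with $j$ and are shifted by $\theta_1$.
Their supremum is $1$, since $\rk(E_kuE_j)\to\nu(k)$ as $j\to\infty$. By Lemma
\ref{flag} they equal $wE_jw^*$ for a unitary $w$, which is then modular. For both
$u$ and $w$ we have $d(k)=\nu(k)-\rk(E_kuE)$.
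\end{proof}

\section{Modular $K_1$ of the Cuntz algebras}

In this Section $\A=M_r(O_{nc})$, where $O_{nc}={\rm span}\{S_\mu S_\nu^*\}$. We write
$\psi$ for $\psi\otimes\Tr$ and take $\HH$ to be its GNS space. Let $\A_k$ be the
subspace of degree $k$ for the gauge action. Write $\A_{\geq k}$, $\A_{[j,k]}$ and
so on for sums of these subspaces, and put $\A_+=\A_{\geq0}$, $\A_-=\A_{\leq0}$.
Then $GL(\A_\pm)\subset\G_\pm$. The algebra $\F=\A_0$ is an increasing union of full
matrix algebras. Its projections are classified by their traces, which fill
$\Z[1/n]\cap[0,r]$.

We recall the form of a modular unitary $w\in\A$, see also \cite{CNNR}. The
$w\s_t(w^*)$ form a periodic unitary group in $\F$, say $\sum_ke^{-ikt}q_k$. So the
homogeneous components $w_k=q_kw$ are partial isometries with orthogonal ranges
$q_k$ and orthogonal sources, and
$$w\D w^*=\D-\sum_kkq_k,\qquad wPw^*=\sum_kq_kP_k.$$
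Put $a_k(w)=\psi(q_k)$. The KMS condition gives $\psi(w_k^*w_k)=n^ka_k(w)$. Thus
\begin{equation}\label{ak}
\sum_ka_k=\sum_kn^ka_k=r,\qquad \Res(w)=-\sum_kka_k,\qquad
d(k+1)-d(k)=n^k\sum_{j\leq k}a_j.
\end{equation}

\begin{lemma}\label{exist}
Let $q_k\in\F$ be finitely many orthogonal projections with sum $1$, such that
$\sum_kn^k\psi(q_k)=r$. Then there is a modular unitary $w\in\A$ with
$w_kw_k^*=q_k$ for all $k$.
\end{lemma}

\begin{proof}
Choose orthogonal projections $p_k\in\F$ with sum $1$ and $\psi(p_k)=n^k\psi(q_k)$.
For $k\geq0$ the projection $S_1^kp_kS_1^{*k}$ has the same trace as $q_k$. So some
partial isometry $w_k\in\F S_1^kp_k$ has source $p_k$ and range $q_k$. For $k<0$
exchange the roles of $p_k$ and $q_k$ and take adjoints. Put $w=\sum w_k$.
\end{proof}

\begin{thm}\label{birkhoff}
Every invertible $g\in\A$ factorises as $g=g_-wg_+$, where $g_\pm\in GL(\A_\pm)$ and
$w\in\A$ is a modular unitary.
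\end{thm}

\begin{proof}
Every finitely generated right ideal of $\F$ is generated by a projection. In
particular $\F$ is von Neumann regular, so the kernel of a map between finitely
generated projective right $\F$-modules is finitely generated,
\cite[Theorem 1.11]{Go}. Each $\A_k$ is such a module, since
$\A_k=\bigoplus_{|\mu|=k}S_\mu\F$ and $\A_{-k}=S_1^{*k}\F\cong S_1^kS_1^{*k}\F$ for
$k\geq0$. Also $1\in\A_{-k}\A_k$ for every $k\in\Z$.

Choose $m$ with $g,g^{-1}\in\A_{[-m,m]}$, and put $V_k=g\A_{\geq-k}\cap\A_-$. The
module $g^{-1}V_k$ is the kernel of the map $\A_{[-k,m]}\to\A_{[1,2m]}$ which sends
$x$ to the positive degree part of $gx$. So $V_k$ is finitely generated, and the
degree zero components of its elements form a right ideal $e_k\F$ with $e_k$ a
projection. The $e_k$ increase, vanish for $k<-m$, and equal $1$ for $k\geq m$. Put
$q_k=e_k-e_{k-1}$. Choose $x_k=x_kq_k\in V_k$ with degree zero component $q_k$, and set
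$$g_-=\sum_kx_k\in\A_-,\qquad V=\bigoplus_kq_k\A_{\geq k}.$$
The degree zero component of $g_-$ is $1$. Hence $g_-x$ and $x$ have the same
component of top degree, for every nonzero $x\in\A$.

We claim that $g\A_+=g_-V$. First,
$g_-q_k\A_{\geq k}=x_k\A_{\geq k}\subset g\A_+$. Conversely, let $y\in g\A_+$ have top
component $y_j\in\A_j$. Then $y\A_{-j}\subset V_j$, so $y_j\A_{-j}\subset e_j\F$ and
therefore $y_j=e_jy_j\in V$. The element $y-g_-y_j\in g\A_+$ is zero or has smaller
top degree. As $g\A_+\subset\A_{\geq-m}$, induction proves the claim.

In particular $g\in g_-\A$, so $g_-h=1$ for some $h\in\A$. Comparing top components
shows that $h\in\A_-$, and that $g_-(hg_--1)=0$ forces $hg_-=1$. So
$g_-\in GL(\A_-)$, and $g'=g_-^{-1}g$ satisfies $g'\A_+=V$.

Taking closures in $\HH$ gives $\ran(g'P)=\sum q_kP_k$. The complementary projection
$\sum q_kE_k$ is $\ran((g'^*)^{-1}E)$, which is equivalent to $E$. Comparing traces
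gives $\sum n^k\psi(q_k)=r$. Let $w$ be as in Lemma \ref{exist}. Then $w\A_+\subset V$
and $w^*V\subset\A_+$, so $g_+=w^*g'$ satisfies $g_+\A_+=\A_+$. This says that
$g_+\in GL(\A_+)$.
\end{proof}

Recall from \cite[Section 4]{CPR} that a {\bf modular homotopy} is a norm
continuous path $w_t$ of modular unitaries along which $w_t\s_i(w_t^*)$ and
$w_t^*\s_i(w_t)$ are also continuous, $\s_i$ being the modular automorphism at
imaginary time. The semigroup $K_1(O_{nc},\s)$ consists of the modular unitaries
over $O_{nc}$, modulo modular homotopy and $w\sim w\oplus1$.

\begin{thm}\label{kone}
For modular unitaries $v,w\in\A$ the following are equivalent:

{\rm (a)} $a_k(v)=a_k(w)$ for all $k$;

{\rm (b)} $v=xwy$ for unitaries $x,y\in\F$;

{\rm (c)} $v$ and $w$ are modular homotopic;

{\rm (d)} $v\in GL(\A_-)\,w\,GL(\A_+)$.

\noindent The map $w\mapsto(a_k(w))_{k\neq0}$ is an isomorphism of $K_1(O_{nc},\s)$
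onto the semigroup of finitely supported families satisfying
$$a_k\in\Z[1/n],\qquad a_k\geq0,\qquad\sum_{k\neq0}(n^k-1)a_k=0.$$
\end{thm}

\begin{proof}
Assume (a), and choose a unitary $x\in\F$ with $xw_kw_k^*x^*=v_kv_k^*$ for all $k$.
Then $y=(xw)^*v=\sum_k(xw_k)^*v_k$ lies in $\F$, which gives (b). Clearly (b) implies
(d). It also implies (c), since $x$ and $y$ can be joined to $1$ by unitary paths
in a matrix subalgebra of $\F$. Along a modular homotopy each projection $q_k$
varies continuously in norm, so (c) implies (a). Finally (d) implies that $v$ and
$w$ have the same function $d$, and then (a) follows from \eqref{ak}.

The $a_k$ are additive under direct sums, and adding a summand $1$ changes only
$a_0$. Since $a_0$ is determined by $r$ and the other $a_k$, the map is an injective
homomorphism. Its image satisfies the stated conditions by \eqref{ak}. Given such a
family, choose an integer $r>\sum_{k\neq0}a_k$, put $a_0=r-\sum_{k\neq0}a_k$, and
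apply Lemma \ref{exist}.
\end{proof}

\section{A variational index formula}

\subsection{The formula for an arbitrary KMS state}
We return to the general setting of Section 2. An invertible $a\in M$ gives a new
inner product $\langle a\xi,a\eta\rangle$ on $\HH$. We keep the subspaces $E_k\HH$
and $P'_k\HH$, and rebuild the operators from them using the new orthogonality.
After transport by $a$ this amounts to the following.

\begin{defn}
For invertible $a\in M$, the {\bf change of metric} $(\D_a,\D'_a)$ of the pair
$(\D,\D')$ is defined by
$$\chi_{(-\infty,k)}(\D_a)=\ran(aE_k),\qquad
\chi_{[k,\infty)}(\D'_a)=\ran(aP'_k),\qquad k\in G.$$
\end{defn}

Both operators are admissible, because $a$ is $\theta$-invariant and
$1-\ran(aP'_k)=\ran((a^*)^{-1}E'_k)$. The function $d$ is unchanged, since
$aE_k\HH\cap aP'\HH=a(E_k\HH\cap P'\HH)$. We need one lemma on limits of projections.

\begin{lemma}\label{degen}
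Let $\phi$ be a faithful normal semifinite trace. Let $Z^\e$, $\e>0$, be
projections, and let $Z=\sum Z_i$ be a finite sum of orthogonal projections with
$\phi(Z^\e)=\phi(Z)<\infty$. Suppose that for each $i$ there are operators $x_i^\e$
converging in norm to $x_i$ as $\e\to0$, with $\ran(x_i^\e)\leq Z^\e$ and
$\ran(x_i)=Z_i$. Then $Z^\e\to Z$ in trace norm.
\end{lemma}

\begin{proof}
We have $(1-Z^\e)x_i\to0$ in norm, so $(1-Z^\e)Z_i\to0$ strongly. Hence
$\|Z-Z^\e\|_2^2=2\phi(Z(1-Z^\e))\to0$. The support of $Z-Z^\e$ has trace at most
$2\phi(Z)$, so the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{thm}\label{main}
Let $\psi$ be a faithful normal positive functional on a von Neumann algebra $M$.
Let $\D'$ be admissible with $\Res(\D,\D')<\infty$; for example $\D'=u\D u^*$ for any
unitary $u\in M$ with $[\D,u]$ bounded. Then
$$\Ind(\D,\D')=\inf\{\Res(\D_a,\D'_a):\ a\in M\mbox{ invertible}\}.$$
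The infimum is attained at $a$ if and only if $\D_a$ and $\D'_a$ commute, and it
is then equal to $sf(\D_a,\D'_a)$.
\end{thm}

\begin{proof}
As $\Ind(\D_a,\D'_a)=\Ind(\D,\D')$, Theorem \ref{compare} shows that the index is a
lower bound, and also gives the last sentence. We must construct metrics which
approach this bound.

If $G=\Z$, put $\delta=1$ and $\gamma=0$. If $G=\R$, take $0<\delta\leq1$ and put
$\gamma=\delta$. Let $L$ be a positive multiple of $\delta$, and let
$\Lambda=\delta\Z\cap[-L,L]$. We write $x^+=x+\delta-\gamma$. Thus
$\{k\in G:x<k<x^+\}$ is empty.

{\bf Step 1: maps which straighten the two filtrations.} For $x\in\Lambda$ put
$$W_x=P_x\wedge(E'-E'_{-2L}),$$
and define $Y_x:\HH\to L^2(G,\HH)$ by $(Y_x\xi)(k)=\theta_{k-x}(W_x)\xi$. This map is
bounded, because
$$Y_x^*Y_x=T(W_x)\leq T(E'-E'_{-2L})=2L.$$
Note that $Y_x^*Y_x\in M$. Since $\theta_{k-x}(W_x)\leq P_k\wedge E'_{k-x}$, we have
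\begin{equation}\label{supp}
\begin{split}
\xi\in E_l\HH\ &\Longrightarrow\ Y_x\xi\mbox{ is supported in }\{k<l\},\\
\xi\in P'\HH\ &\Longrightarrow\ Y_x\xi\mbox{ is supported in }\{k>x\}.
\end{split}
\end{equation}

Let $N_x\in M$ be the projection onto $\ker Y_x$, and put $N_{L+\delta}=1$. The $W_x$
decrease with $x$, so the $N_x$ increase. As $k\mapsto\theta_k(W_x)$ is strongly
continuous, $W_xN_x=0$. As $N_x$ is $\theta$-invariant, there are numbers
$B_x\in[0,1]$, increasing with $x$, such that
$$\tr(N_x\wedge E_l)=B_x\nu(l)\qquad\mbox{for all }l\in G.$$

{\bf Step 2: the size of the kernels.} We claim that for $x\in\Lambda$
\begin{equation}\label{slope}
B_x\big(\nu(x+\delta)-\nu(x)\big)\leq d(x+\delta)-d(x)+\nu(-2L).
\end{equation}
Put $I=E_{x+\delta}-E_x$ and $V=N_x\wedge E_{x+\delta}$. The left side of
\eqref{slope} is $\tr(V)-\tr(V\wedge E_x)=\rk(IV)$. Since $W_x\leq P_x$, we have
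$W_xIV=W_xV=0$. So $\ran(IV)$ and $\ran(IW_x)$ are orthogonal subprojections of $I$,
and $\rk(IV)\leq\tr(I)-\rk(IW_x)$. On the other hand
\begin{align*}
\rk(IW_x)&=\tr(W_x)-\tr(W_x\wedge P_{x+\delta})\\
&\geq\tr(P_x\wedge E')-\nu(-2L)-\tr(P_{x+\delta}\wedge E')\\
&=\tr(I)-\big(d(x+\delta)-d(x)\big)-\nu(-2L),
\end{align*}
where the last line uses \eqref{dim}. This proves \eqref{slope}.

Now $d(l)/\nu(l)=\tr(E\wedge P'_{-l})/\nu(0)\to0$ as $l\to-\infty$. So \eqref{slope},
with $x=-L$, shows that
\begin{equation}\label{small}
B_{-L}\to0\quad\mbox{as }L\to\infty\mbox{ with }\delta\mbox{ fixed}.
\end{equation}

{\bf Step 3: the metrics.} Let $\mathcal K=\bigoplus_{x\in\Lambda}L^2(G)\oplus\C$, and
give $B(\mathcal K)\,\overline\otimes\,\cn$ the trace $\phi=\Tr\otimes\tr$. For $\e>0$
define $U_\e:\HH\to\mathcal K\otimes\HH$ by
$$U_\e\xi=\Big(\big(\e^{(L-x)/\delta}Y_x\xi\big)_{x\in\Lambda},\ \e^{|\Lambda|}\xi\Big).$$
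This operator intertwines the actions of $\cn'$. Identifying $\HH$ with the last
summand, we may therefore regard it as an element of
$B(\mathcal K)\,\overline\otimes\,\cn$. Its modulus $a_\e=(U_\e^*U_\e)^{1/2}$ is an
invertible element of $M$, and $U_\e a_\e^{-1}$ is an isometry.

Let $\kappa_\e$ be the function $\kappa$ of the pair $(\D_{a_\e},\D'_{a_\e})$, and put
$Z^\e(l)=\ran(U_\e E_l)$. Let $\Pi_x$ be multiplication by $\chi_{\{k>x\}}$, and let
$\Pi=\bigoplus_x\Pi_x\oplus P'$. By \eqref{supp} we have $\ran(U_\e P')\leq\Pi$, so
\begin{equation}\label{dilate}
\kappa_\e(l)=\phi\big(Z^\e(l)\ran(U_\e P')\big)\leq\phi(Z^\e(l)\Pi).
\end{equation}
Also $Z^\e(l)\leq\bigoplus_x\chi_{\{k<l\}}\oplus E_l$. When $l\leq-L$, each
$\chi_{\{k<l\}}\Pi_x$ vanishes. Hence, for all $\e$,
\begin{equation}\label{tail}
\kappa_\e(l)\leq\kappa(l)\qquad\mbox{for }l\leq-L.
\end{equation}

{\bf Step 4: the limit $\e\to0$.} Let $Z_x(l)=\ran(Y_x(N_{x+\delta}\wedge E_l))$,
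placed in the summand labelled $x$. Let $Z_*(l)=N_{-L}\wedge E_l$, placed in the last
summand. Their traces are $(B_{x+\delta}-B_x)\nu(l)$ and $B_{-L}\nu(l)$, and these add
up to $\nu(l)=\phi(Z^\e(l))$. For $y>x$ the map $Y_y$ vanishes on $N_{x+\delta}\HH$.
Thus
$$\e^{-(L-x)/\delta}U_\e(N_{x+\delta}\wedge E_l)\longrightarrow Y_x(N_{x+\delta}\wedge E_l)$$
in norm, the limit lying in summand $x$. Likewise
$\e^{-|\Lambda|}U_\e(N_{-L}\wedge E_l)=Z_*(l)$. By Lemma \ref{degen}, $Z^\e(l)$
converges in trace norm to $\bigoplus_xZ_x(l)\oplus Z_*(l)$.

The projection $Z_x(l)$ increases with $l$, and $Z_x(x^+)\Pi_x=0$ by \eqref{supp}.
Therefore
$$\phi(Z_x(l)\Pi_x)\leq(B_{x+\delta}-B_x)\big(\nu(l)-\nu(x^+)\big)_+.$$
Suppose that $l\leq L-2\gamma$. Let $l'$ be the least element of $\delta\Z$ with
$l'\geq l+\gamma$, so that $l'\leq l+2\gamma\leq L$. Since $x^++\gamma=x+\delta$,
summation by parts and \eqref{slope} give
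\begin{align*}
\sum_{x\in\Lambda}\phi(Z_x(l)\Pi_x)
&\leq\sum_{x\in\Lambda}(B_{x+\delta}-B_x)\big(\nu(l')-\nu(x+\delta)\big)_+\\
&=\sum_{y\in\Lambda,\ y<l'}(B_y-B_{-L})\big(\nu(y+\delta)-\nu(y)\big)\\
&\leq d(l+2\gamma)+|\Lambda|\,\nu(-2L).
\end{align*}
The last summand contributes $\tr(Z_*(l)P')$, which is at most
$b_L(l):=\min\{B_{-L}\nu(l),\kappa(l)\}$. So \eqref{dilate} yields
\begin{equation}\label{point}
\limsup_{\e\to0}\kappa_\e(l)\leq d(l+2\gamma)+b_L(l)+|\Lambda|\,\nu(-2L)
\qquad\mbox{for }l\leq L-2\gamma.
\end{equation}

{\bf Step 5: integration.} Denote the infimum in the theorem by $J$. By Theorem
\ref{compare}, $J\leq\int(\kappa_\e-d_0)\,d\rho$ for every $\e$. The integrand is at
most $\nu(0)$, and $\rho((-L,\infty))=e^{\beta L}$ is finite. Let $\e\to0$ along a
sequence. Fatou's lemma, \eqref{tail} and \eqref{point} give
\begin{align*}
J\leq{}&\int_{l\leq-L}\kappa\,d\rho+|\Lambda|\,\nu(-2L)e^{\beta L}+\nu(0)e^{-\beta(L-2\gamma)}\\
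&+\int_G\min\big\{\nu(0),\ d(l+2\gamma)-d_0(l)+b_L(l)\big\}\,d\rho(l).
\end{align*}
Since the residue is finite, $\kappa$ is $\rho$-integrable on $l\leq0$. So is
$l\mapsto d(l+2)$, because $d\leq\kappa$ and translation multiplies $\rho$ by a
constant. The last integrand is dominated by $d(l+2)+\kappa(l)$ for $l\leq0$, and by
$\nu(0)$ for $l>0$.

Now let $L\to\infty$. The three terms on the first line tend to $0$, and $b_L\to0$
pointwise by \eqref{small}. Hence
$$J\leq\int_G\min\{\nu(0),\ d(l+2\gamma)-d_0(l)\}\,d\rho(l).$$
If $G=\Z$, the right side is the index. If $G=\R$, then $d$ is continuous, since
$0\leq d(l')-d(l)\leq\nu(l')-\nu(l)$ for $l\leq l'$. Letting $\gamma=\delta\to0$ and
using dominated convergence once more, we obtain $J\leq\Ind(\D,\D')$.
\end{proof}

For circle actions the changes of metric can be absorbed into the unitary.

\begin{cor}\label{periodic}
Let $G=\Z$, and let $u\in M$ be a unitary with $\Res(u)<\infty$. Then
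$$\Ind(u)=\inf\{\Res(v):\ v\in\G_-u\G_+\mbox{ unitary}\},$$
and $v$ attains the infimum if and only if it is modular.
\end{cor}

\begin{proof}
Every such $v$ has $\Res(v)\geq\Ind(v)=\Ind(u)$, with equality precisely when $v$ is
modular. Let $\D'=u\D u^*$ and let $a\in M$ be invertible. By Lemma \ref{flag} we can
write $a=zg_-$ and $g_-u=vg_+$, with $z,v$ unitary and $g_\pm\in\G_\pm$. Then
$(\D_a,\D'_a)=(z\D z^*,zv\D v^*z^*)$. This pair has the same function $\kappa$ as
$(\D,v\D v^*)$, so its residue is $\Res(v)$. Now apply Theorem \ref{main}.
\end{proof}

\subsection{The formula for the Cuntz algebras}

\begin{thm}\label{cuntz}
Let $u$ be any unitary in $\A=M_r(O_{nc})$, and write $u=g_-wg_+$ as in Theorem
\ref{birkhoff}. Then
$$\Ind(u)=sf(\D,w\D w^*)=-\sum_kk\,a_k(w)=\min_v\psi(v[\D,v^*]),$$
where $v$ runs over the unitaries in $GL(\A_-)\,u\,GL(\A_+)$. The minimisers are the
modular unitaries in this double coset, and they form one modular homotopy class.
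The index vanishes if and only if $u\in GL(\A_-)GL(\A_+)$. As $u$ and $r$ vary, the
set of values of the index is exactly
$$(n-1)\Z[1/n]\cap[0,\infty).$$
\end{thm}

\begin{proof}
The index is constant on the double coset, and the double coset contains $w$. So
the first two assertions follow from Theorems \ref{compare} and \ref{kone} together
with \eqref{ak}. By \eqref{ak} we also have
$$\Ind(u)=\sum_k\Big(\frac{n^k-1}{n-1}-k\Big)a_k(w).$$
The coefficient of $a_k$ is $\sum_{0\leq i<k}(n^i-1)$ if $k\geq0$, and
$\sum_{k\leq i<0}(1-n^i)$ if $k<0$. It lies in $(n-1)\Z[1/n]$, and it is positive
except for $k=0,1$, where it is zero. Hence the index lies in the stated set. If it
vanishes, then $a_k=0$ for $k\neq0,1$, and \eqref{ak} forces $a_1=0$. So $w\in\F$ and
$u\in GL(\A_-)GL(\A_+)$. The converse holds because $\Ind(1)=0$. Finally, for
$0\leq t\in\Z[1/n]$, the class with $a_1=t$, $a_{-1}=nt$ and $a_k=0$ for $|k|\geq2$
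has index $(n-1)t$.
\end{proof}

{\bf Remarks}. By Theorem \ref{birkhoff}, $\Ind$ is the only extension of the
spectral flow to all unitaries over $O_{nc}$ that is constant on double cosets. For
the unitary $u_{\mu,\nu}$ of \cite[Theorem 5.6]{CPR} with $m=|\mu|-|\nu|\neq0$ we have
$a_m=n^{-|\mu|}$ and $a_{-m}=n^{-|\nu|}$. This recovers the value
$m(n^{-|\nu|}-n^{-|\mu|})$ found there.

\section{Concluding Remarks}

\subsection{Relative entropy}
For modular unitaries, the link between spectral flow and relative entropy was
observed in \cite[Section 6.1]{CPR}. Take $G=\R$ and $\beta=1$. By fact (3) of
Section 2, every faithful normal $\psi'$ with $\psi'(1)=\psi(1)$ comes from an
admissible operator. So Theorems \ref{compare} and \ref{main} apply to any two
faithful normal states of finite relative entropy on any von Neumann algebra. The
entropy is bounded below by the index, with equality exactly for commuting
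states, and changes of metric bring it arbitrarily close to this bound. For a
matrix algebra the last statement reduces to the Bruhat decomposition.

\subsection{Limits of the results}
Let $M$ be the weak closure of $O_n$. Let $v\in M$ be a partial isometry, let
$s\in M_0$ satisfy $0\leq s\leq v^*v$, and put $c=(1-s^2)^{1/2}$. Then
$$u=\begin{pmatrix}1-v(1-c)v^*&vs\\-sv^*&c\end{pmatrix}$$
is unitary. We use two choices of $v$.

First let $v=S_1$. The components of $u$ have degrees $-1,0,1$, so
$E_{-1}\leq uEu^*\leq E_1$ and $d(k)=d_0(k)$ for $k\neq0$. A vector $\eta$ lies in
$E\HH\cap uP\HH$ exactly when $\eta\in\Phi_{-1}\HH$ and $u_{-1}u_{-1}^*\eta=\eta$. Hence
$$\Ind(u)=(1-1/n)\,\psi(\chi_{\{1\}}(s)),\qquad \Res(u)=(1-1/n)\,\psi(s^2).$$
Scalar values $s\in[0,1]$ give a path over $O_{nc}$ from $1$ to a modular unitary with
nonzero spectral flow. So {\bf no extension of the spectral flow to all unitaries
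is homotopy invariant}.

If instead $s$ is a continuous function in the diagonal
$C(\{1,\dots,n\}^{\mathbf N})\subset O_n$, then $\{s=1\}$ can be any closed set. So
$\Ind(u)$ takes every value in $[0,1-1/n]$. A modular unitary over $O_n$ has only
finitely many components, as their norms tend to zero, and so its index lies in
$\Z[1/n]$. Thus {\bf Theorem \ref{birkhoff} fails for the $C^*$-algebra $O_n$}, and the
infimum in Corollary \ref{periodic} need not be attained there.

Next let $\mu_j$ be the word $1\cdots12$ of length $j\geq1$, and put
$$p_j=S_{\mu_j}S_{\mu_j}^*,\quad v_j=S_{\mu_j}S_1^{n^j}S_{\mu_j}^*,\quad
v=\sum_jv_j,\quad s=\sum_j(1-c_j^2)^{1/2}p_j,$$
where $1>c_j\downarrow0$ and $c_j>0$. The unitary $u$ commutes with each $p_j$ and
equals $1$ on the complement of $\sum p_j$. In each corner its upper left entry is
invertible of degree zero, so Gaussian elimination factorises it there as $g_-g_+$.
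Hence $\Ind(u)=0$.

Let $a\in M_2(M)$ be invertible, and choose $j_0$ with
$\|a\|\|a^{-1}\|c_{j_0}\leq1/2$. For $k\leq0$ put
$$R_k=u\Big(\sum_{j\geq j_0,\ n^j>-k}v_jv_j^*\Phi_{k+n^j-1}\ \oplus\ 0\Big)u^*\leq uPu^*.$$
Every $\xi\in R_k\HH$ satisfies $\|P_k\xi\|\leq c_{j_0}\|\xi\|$. So $a\xi$ lies within
$\|a\xi\|/2$ of $aE_k\HH$, and the new pair has $\kappa(k)\geq\frac34\tr(R_k)$. The
$j$-th term of $R_k$ has trace $n^{k-1-j}$ and occurs for $n^j$ values of $k$. It
therefore contributes $1-1/n$ to $\int_{k\leq0}\tr(R_k)\,d\rho$. The residue is thus
infinite for every $a$, and {\bf the finiteness hypothesis in Theorem \ref{main}
cannot be removed}.

\subsection{Outlook}
When $G=\R$, a change of metric moves the reference state as well as the second
state. We have not proved the analogue of Corollary \ref{periodic}, in which $\psi$
stays fixed, for non-periodic flows. We have also not treated the unbounded KMS
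weights allowed in \cite{CNNR}, since our arguments depend throughout on the
finiteness of $\tr(E_k)$.

\end{document}
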